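\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\case}[1]{\medskip\noindent\emph{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{corr}[main]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}[theorem]{Remark}

\begin{document}

\title{On the synchronisation of Sylow intersections in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lisi and Sabatini conjecture that, given a Sylow $p$-subgroup $P_p$ of a finite group $G$ for each prime $p$, a single element $x$ makes every $P_p\cap P_p^x$ inclusion-minimal. We prove a stronger statement for all $G$ such that the simple factors of the socle of $G/R(G)$ avoid a fixed finite set, where $R(G)$ is the soluble radical. If an arbitrary intersection $D_p$ of two Sylow $p$-subgroups is prescribed for each $p$, then a single element $x$ makes every $P_p\cap P_p^x$ conjugate to a subgroup of $D_p$. In particular, these intersections can all be given minimal order at once. In an arbitrary finite group, the same is true for the prime $2$ together with all sufficiently large primes.
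\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $p$ be a prime. A \emph{Sylow $p$-intersection} of $G$ is a subgroup $P\cap P^g$, where $P$ is a Sylow $p$-subgroup and $g\in G$. Every such subgroup contains $O_p(G)$. Moreover, $O_p(G)$ is itself a Sylow intersection if $G$ has odd order \cite{Ito}, if $P$ is abelian \cite{Bro}, or if $G$ is simple \cite{MZ}. In general three Sylow subgroups may be needed to cut out $O_p(G)$, and three always suffice, by theorems of Passman \cite{Pass} and Zenkov \cite{Z}. The almost simple groups that need three were determined by Zenkov \cite{Z} and by Burness and Huang \cite{BH1}.

Problems on nilpotent subgroups involve several primes at the same time. This led Lisi and Sabatini to the following conjecture, which is Problem 21.26 in the \emph{Kourovka Notebook} \cite{Kou}.

\begin{conj}[Lisi and Sabatini \cite{LS}]\label{c:ls}
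Let $G$ be a finite group with a Sylow $p$-subgroup $P_p$ for each prime $p$. Then there exists $x\in G$ such that, for all $p$, the subgroup $P_p\cap P_p^x$ is inclusion-minimal in $\{P_p\cap P_p^g : g\in G\}$.
\end{conj}

They proved it for metanilpotent groups of odd order and for large symmetric and alternating groups. Burness and Huang \cite{BH2} then handled the non-alternating simple groups, and so settled Vdovin's conjecture on nilpotent subgroups of simple groups. Huang, Lisi, Rizzoli and Sabatini \cite{HLRS} completed the following result.

\begin{theorem}[\cite{BH2,HLRS}]\label{t:known}
Conjecture \ref{c:ls} holds if $G$ is simple, or if $G$ is soluble and $O_p(\bar G)$ is a Sylow intersection of $\bar G$ for every quotient $\bar G$ and every prime $p$.
\end{theorem}

In the groups covered by Theorem \ref{t:known}, the only minimal intersection is $O_p(G)$. Elsewhere, minimal intersections can be large and need not resemble one another. For example, $S_3\wr D_8$ has inclusion-minimal Sylow $2$-intersections of orders $4$ and $8$. Our main result avoids describing them. It says that the intersections for different primes can be prescribed independently.

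\begin{main}\label{t:A}
There is a finite set $\mathcal{E}$ of non-abelian simple groups with the following property. Let $G$ be a finite group such that no simple factor of the socle of $G/R(G)$ lies in $\mathcal{E}$. For each prime $p$, let $P_p$ and $Q_p$ be Sylow $p$-subgroups and let $D_p$ be any Sylow $p$-intersection of $G$. Then there exists $x\in G$ such that $P_p\cap Q_p^x$ is conjugate to a subgroup of $D_p$ for every $p$.
\end{main}

No condition is placed on $R(G)$, or on the composition factors above the socle of $G/R(G)$. In particular, the theorem applies to every soluble group. Write $m_p(G)$ for the least order of a Sylow $p$-intersection of $G$. Taking $|D_p|=m_p(G)$ gives the following.

\begin{corr}\label{c:B}
Let $G$ be as in Theorem \ref{t:A}.
\begin{itemize}
\item[(i)] Conjecture \ref{c:ls} holds for $G$. Indeed, some $x\in G$ satisfies $|P_p\cap P_p^x|=m_p(G)$ for all $p$.
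\item[(ii)] If $A$ and $B$ are nilpotent subgroups of $G$, then $|A\cap B^x|$ divides $\prod_p m_p(G)$ for some $x\in G$.
\end{itemize}
\end{corr}

For arbitrary groups we lose only finitely many odd primes.

\begin{main}\label{t:C}
There is an absolute constant $p_0$ such that, in every finite group, the conclusion of Theorem \ref{t:A} holds simultaneously for $p=2$ and all primes $p>p_0$.
\end{main}

We now outline the proof. The starting point is that $G/P$, as a $P$-set, is a direct product with one factor for each chief factor of $G$ (Lemma \ref{l:prod}). This lets us alter a Sylow intersection in one chief factor at a time. As in \cite{LS,HLRS}, an abelian minimal normal subgroup leads to a problem about stabilisers of translates of a single vector. In \cite{HLRS} the acting group is nilpotent and its Sylow subgroups have regular orbits. Here it is an arbitrary soluble group, and regular orbits may not exist. Two further ideas deal with this. The first is a colouring lemma (Lemma \ref{l:col}), which extends Gluck's theorem \cite{Gl} on regular subsets to twisted actions. The second is a dichotomy in Fermat characteristic (Section \ref{ss:fermat}): if some odd prime has no trivial intersection, then the Sylow $2$-subgroups have many regular orbits. For the socle of $G/R(G)$ we combine the Lov\'asz local lemma with fixed point ratio estimates in the style of \cite{LSh,BH1,BH2}.

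\begin{remk}
Conjecture \ref{c:ls} is not proved here in full. The set $\mathcal{E}$ consists of the simple groups that fail a condition defined in Section \ref{ss:simple}. We show that it is finite but do not determine it, and it contains small groups such as $A_5$. No computer calculations are used, and the classification of finite simple groups enters only in Proposition \ref{p:simple}.
\end{remk}

\noindent\textbf{Notation.} All groups are finite. We write $n_p$ for the $p$-part of $n$, $n_o$ for its odd part, and $F(G)$ for the Fitting subgroup. An orbit is \emph{regular} if its point stabilisers act trivially on the whole set.

\section{Preliminaries}

\subsection{Chief factors}

\begin{lem}\label{l:prod}
Let $P$ be a Sylow $p$-subgroup of $G$ and let $N\trianglelefteq G$. Then $G/P$ and $(G/PN)\times(PN/P)$ are isomorphic $P$-sets.
\end{lem}

\begin{proof}
Suppose $L\leqs P$ fixes a point of $G/PN$. Then $LN$ acts transitively on the fibre above it in $G/P$, with a Sylow $p$-subgroup of $LN$ as point stabiliser. So $L$ has the same number of fixed points on this fibre as on $PN/P$. Hence every subgroup of $P$ has equally many fixed points on the two sets, and they are isomorphic by Burnside's theorem on marks.
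\end{proof}

Now let $G$ be soluble. Let $\Om_p(G)$ be the direct product of the $p'$-factors in a chief series, with $G$ acting by conjugation. Then $G/P\cong\Om_p(G)$ as $P$-sets. In the same way, a normal $p'$-section may be substituted for the product of its chief factors. We use the following consequences freely.
\begin{itemize}
\item The Sylow $p$-intersections of a normal subgroup $N$ that lie in $P\cap N$ are the point stabilisers of $P\cap N$ on $\Om_p(G)$.
\item Given a normal series of $N$ and a Sylow $p$-intersection of each factor, some Sylow $p$-intersection $E$ of $G$ is such that $E\cap N$ induces, in each factor, a subgroup of a conjugate of the given one.
\item If we change a point only in coordinates that its new stabiliser centralises, then the new stabiliser is contained in the old one.
\end{itemize}

\subsection{Colourings}

\begin{lem}\label{l:col}
Let $\De$ be a finite set. Either let $\pi=\{2\}$ and $c=3$, or let $\pi$ be a set of odd primes and $c=2$. For $p\in\pi$, let $E_p$ be a $p$-group acting on a disjoint union $\bigsqcup_{b\in\De}X_{p,b}$ and permuting its parts, with kernel $N_p$ on $\De$. Assume that the groups induced on $\De$ commute pairwise.

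Suppose each $b\in\De$ has $c$ options, each with a value in $X_{p,b}$ for every $p$, and that distinct options at $b$ have values in distinct $N_p$-orbits. Then one can select an option at each $b$ so that, for all $p$, the stabiliser in $E_p$ of the set of selected values lies in $N_p$.
\end{lem}

\begin{proof}
The groups induced on $\De$ generate a nilpotent group. This preserves a forest with leaf set $\De$, in which the stabiliser of each internal vertex induces a regular group of prime order $\ell\in\pi$ on its children. Identify a vertex with its set of leaves. Put $t(\beta)=1$ for a leaf, and $t(\beta)=\ell\,t(\beta_1)^\ell$ if $\beta$ has children $\beta_1,\dots,\beta_\ell$. The group induces at most $t(\beta)$ bijections from $\beta$ to any given vertex.

Say that subgroups $\Gamma_p\leqs E_p$ are \emph{adapted} to $\beta\subseteq\De$ if each stabilises $\beta$ and has kernel on $\beta$ contained in $N_p$. Call a selection on $\beta$ \emph{successful} if its stabiliser in each $\Gamma_p$ lies in $N_p$. We claim that for a vertex $\beta$ and adapted subgroups, there are at least $c\,t(\beta)$ successful selections.

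First suppose that $\beta$ is a disjoint union of vertices $\beta_1,\dots,\beta_m$ satisfying the claim, each stabilised by every $\Gamma_p$. Select on $\beta_1,\beta_2,\dots$ in turn. At step $i$, apply the claim to the subgroups of the $\Gamma_p$ that fix the selection made so far and act trivially on $\beta_{i+1},\dots,\beta_m$. These are adapted to $\beta_i$, because step $i-1$ was successful. So there are at least $c\,t(\beta_i)$ possibilities at step $i$, and every outcome is successful. In particular, the claim implies the lemma.

The claim is clear for a leaf. Let $\beta$ have children $\beta_1,\dots,\beta_\ell$, numbered cyclically, and put $t=t(\beta_1)$. Only $\Gamma_\ell$ can move the children. Apply the previous paragraph to the subgroups stabilising every child. This gives at least $ct$ selections on $\beta_1$, each with at least $(ct)^{\ell-1}$ completions.

An unsuccessful completion is fixed by some $g\in\Gamma_\ell$ with $\beta_i^g=\beta_{i+1}$ for all $i$, and then $g^\ell\in N_\ell$. So there are at most $t^{\ell-1}$ possibilities for the permutation of $\beta$ induced by $g$. This permutation determines $g$ modulo $N_\ell$. Hence the option at $b$ determines the option at $b^g$, and the completion is determined. This leaves at least $c(c^{\ell-1}-1)t^\ell\geqs c\,t(\beta)$ successful selections.
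\end{proof}

\begin{lem}\label{l:sub}
Let a $p$-group $S$, with $p$ odd, act on a set and preserve a partition. Then some subset meets every part of size at least $2$ and has a stabiliser that acts trivially.
\end{lem}

\begin{proof}
By Lemma \ref{l:col}, the stabiliser of a part has a regular orbit on the subsets of that part. A subset in this orbit and its complement lie in different orbits, since $|S|$ is odd. Both are non-empty unless the action on the part is trivial, and in that case we take two singletons if the part has size at least $2$. Now apply Lemma \ref{l:col} to the set of parts, with these two options.
\end{proof}

\begin{lem}\label{l:lll}
Let $Y_b$, for $b\in\De$, be non-empty finite sets. For each prime $p$ in a set $\pi$, let $S_p\leqs{\rm Sym}(\De)$ be a $p$-group, and colour $\bigsqcup_b Y_b$ so that no colour covers more than a proportion $\varepsilon$ of any $Y_b$. Suppose $\varepsilon\leqs 1/32$, or that $\varepsilon\leqs 1/4$ and $\min\pi\geqs 11$. Then there are $y_b\in Y_b$ such that, for each $p$, only the identity of $S_p$ preserves the resulting colouring of $\De$.
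\end{lem}

\begin{proof}
We may assume that $S_p$ is a Sylow subgroup, acting on its usual forest. Choose the $y_b$ independently and uniformly. If a non-trivial element preserves the colouring, then at some vertex all $p$ subtrees are isomorphic as coloured trees, via elements of $S_p$. If the vertex has $m$ leaves, this has probability at most $(2\varepsilon)^{m(1-1/p)}$, since a Sylow subgroup of degree $m/p$ has order at most $2^{m/p}$. Each $b$ is involved in at most one such event for each $m$.

In the first case give the event weight $2^{-m}$. Its probability is at most $4^{-m}\leqs 2^{-m}\prod_{j\geqs2}(1-2^{-j})^m$, so the local lemma \cite[Lemma 5.1.1]{AS} applies. In the second case use weight $2^{-m/2}$ and the inequality $\prod_{j\geqs 11}(1-2^{-j/2})>2^{-1/4}$.
\end{proof}

\subsection{Regular orbits}

A primitive nilpotent linear group of odd order is cyclic. So if a nilpotent group of odd order acts coprimely on a vector space, then every invariant direct decomposition refines to an invariant decomposition into \emph{lines}. By this we mean one-dimensional spaces over finite fields, on which their stabilisers act by scalars.

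\begin{lem}\label{l:reg}
Let a $p$-group $S$ act on a finite vector space $V$ of characteristic $q\ne p$.
\begin{itemize}
\item[(i)] If $S$ is abelian, then it has a regular orbit.
\item[(ii)] If $p$ is odd, then the stabiliser of some vector induces an abelian group on $V$.
\item[(iii)] If $p$ is odd, then $S$ has a regular orbit unless $q=2$ and $p$ is a Mersenne prime. It also has one if it is linear over a field containing a root of unity of prime order $r\ne p$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), take a vector with a non-zero component in each summand of a decomposition into irreducibles. For (ii), decompose $V$ into lines and choose a support as in Lemma \ref{l:sub}. In (iii) the stabiliser of each line has two regular orbits on it, and Lemma \ref{l:col} applies.
\end{proof}

\begin{lem}\label{l:small}
Let $N$ be soluble.
\begin{itemize}
\item[(i)] If $N/O_p(N)$ has abelian Sylow $p$-subgroups, then $O_p(N)$ is a Sylow intersection.
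\item[(ii)] If $p$ is odd, then some Sylow $p$-intersection is abelian modulo $O_p(N)$.
\item[(iii)] Some Sylow $2$-intersection $I$ satisfies $|I:O_2(N)|^2\leqs|N:O_2(N)|_2$.
\end{itemize}
\end{lem}

\begin{proof}
A $p$-element that centralises every $p'$-chief factor lies in $O_p(N)$, so (i) and (ii) follow from Lemma \ref{l:reg}. Isaacs \cite{Is} proves that if a $p$-group $P$ acts faithfully on a $p'$-group, then $|C_P(x)|\leqs|P|^{1/p}$ for some $x$. Apply this to $F(N/O_2(N))$ to get (iii).
\end{proof}

\begin{lem}\label{l:Bp}
Let $H$ be soluble. For each odd prime $p$ there is a normal $\{2,p\}$-subgroup $B_p$ that contains every inclusion-minimal Sylow $p$-intersection, and these subgroups commute pairwise.
\end{lem}

\begin{proof}
Let $B^*$ be generated by the $p$-elements that centralise all chief factors of odd order prime to $p$. For odd $r\ne p$, this group is $r$-nilpotent, and hence an $r'$-group. Let $B_p$ be generated by the $p$-elements of $B^*$ that also centralise each $2$-chief factor $X$ for which $F(H/C_H(X))$ is not a $p$-group.

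For such an $X$, the group $H/C_H(X)$ has a minimal normal $r$-subgroup with $r\ne p$ odd, and $B^*$ centralises it. So a Sylow $p$-subgroup of $B^*$ has a regular orbit on $X$, by Lemma \ref{l:reg}(iii). Choose regular coordinates, first in the odd factors and then in these factors $X$. This shows that each Sylow $p$-intersection contains one that lies in $B_p$.

Let $r\neq p$ be odd. Every chief factor is centralised by $B_p$ or by $B_r$. By descent along a chief series, we may assume that $[B_p,B_r]$ is a minimal normal subgroup $X$, centralised by $B_r$, say. Then $X\leqs B_p\cap B_r$ is a $2$-group, and $b\mapsto[\,\cdot\,,b]$ is a homomorphism from $B_r$ to the $2$-group of maps $B_p\to X$. It is trivial since $B_r$ is generated by $r$-elements. This is a contradiction.
\end{proof}

\subsection{Fixed spaces}\label{ss:fix}

Let $W$ be a finite vector space over $\F_q$, with $q$ prime, and let $K\subseteq{\rm End}(W)$ be a field of order $q^f$. Let $X\leqs\GL_K(W)$ have centre $K^*$, with $X/K^*$ abelian of squarefree exponent and of order $e^2$. Then every prime divisor of $e$ divides $|K^*|$, and $W$ is a sum of copies of an absolutely irreducible $KX$-module of dimension $e$. So $|W|=k^e$, where $k$ is a power of $|K|$.

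We say that $L\leqs\GL(W)$ has \emph{type} $(K,X)$ if it normalises $K$ and $X$, and its $K$-linear elements centralising $X/K^*$ all lie in $X$. By the structure theory of primitive soluble linear groups (see \cite[\S\S19--20]{Sup} and \cite[\S1]{MW}), such a group $L$ has a type for which it is completely reducible on $X/K^*$. Moreover, $X$ contains $O_p(L)$ for odd $p$, and the $K$-linear elements of $O_2(L)$. The next estimates are variants of standard ones.

\begin{lem}\label{l:fix}
Let $g$ be a non-scalar element of prime order $s\ne q$ in a group of type $(K,X)$.
\begin{itemize}
\item[(i)] If $g\in X$ or $g$ is not $K$-linear, then $|C_W(g)|\leqs|W|^{1/s}$.
\item[(ii)] If $s$ is odd, then $|C_W(g)|\leqs|W|^{0.72}$, and $|C_W(g)|\leqs|W|^{1/2}$ if $s\nmid e$.
\item[(iii)] Let $s=2$ and let $g\notin X$ be $K$-linear. Put $\kappa=|[X/K^*,g]|$, so $\kappa_2\leqs e_2$. The coset $gO_2(X)$ contains at most $2e_2^2/\kappa_2$ involutions. At most $\kappa_2$ of them fix more than $|W|^{1/2}$ vectors, and none does unless $\kappa$ is a square. Each fixes at most $|W|^{(1+\kappa^{-1/2})/2}$ vectors.
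\end{itemize}
\end{lem}

\begin{proof}
For semilinear $g$, use Hilbert's Theorem 90. Otherwise work with Brauer characters and write $g=g_1\otimes g_2$, where $g_1$ acts on the module of dimension $e$. If $g\in X$, its non-trivial powers have trace zero. In general, representatives $x$ of $X/K^*$ form a basis of the matrix algebra, which $g_1$ permutes up to scalars. Taking the trace of this action gives $|{\rm tr}\,g_1|^2\in\{0,e^2/\kappa\}$. The elements $x$ with ${\rm tr}(g_1x)\ne0$ form one coset of $[X/K^*,g]$. For $s=2$ the trace is an integer up to a root of unity, and (iii) follows.

For odd $s$, each eigenspace of $g_1$ has dimension at most $e(1+(s-1)\kappa^{-1/2})/s$, with $\kappa\geqs3$. If $s\nmid e$, then either $\kappa\geqs16$, or $\kappa=4$ and $g_1$ is the tensor product of a non-scalar $2\times2$ matrix with an identity matrix. This gives (ii).
\end{proof}

We also need a theorem of Giudici, Glasby, Li and Verret \cite{GGLV}. For a soluble completely reducible group $Y\leqs\GL_d(p)$, it gives
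\begin{equation}\label{e:gglv}
\log_2|Y|_2\leqs d-1\ \text{ if } p=2,\qquad \log_p|Y|_p\leqs\frac{pd}{(p-1)^2}-\frac1{p-1}\ \text{ if $p$ is odd.}
\end{equation}

\section{Soluble linear groups}

This section is devoted to the following result, which supplies the inductive step.

\begin{prop}\label{p:lin}
Let $H\leqs\GL(V)$ be soluble and irreducible, where $V$ is a finite vector space over $\F_q$ and $q$ is prime. For each prime $p\ne q$, let $F_p\leqs H$ be a $p$-subgroup and let $D_p$ be the stabiliser in $F_p$ of a point $(\omega_p,w_p)\in\Om_p(H)\times V$. Then there are points $\omega_p'\in\Om_p(H)$, with stabilisers $E_p$ in $F_p$, that have the following property. For all $h_p\in H$ and $u_p\in V$, there exists $v\in V$ such that each $C_{E_p}((v+u_p)^{h_p})$ is $F_p$-conjugate to a subgroup of $D_p$.
\end{prop}

Every condition we impose on the $E_p$ is invariant under conjugation, so we suppress the $h_p$. We say that $p$ is \emph{eliminated} if $C_{E_p}(v+u_p)=1$. When this is the aim, we may take $F_p$ to be a Sylow subgroup and $E_p$ to be any Sylow intersection in it.

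If all primes but one have a trivial Sylow intersection, we use those intersections, keep $\omega_p$ for the remaining prime, and take $v=w_p-u_p$. In all other cases we eliminate every odd prime. For odd $p$ we then always take $E_p$ inclusion-minimal, so that these groups commute by Lemma \ref{l:Bp}.

\begin{lem}\label{l:char2}
Proposition \ref{p:lin} holds if $q=2$.
\end{lem}

\begin{proof}
Since $O_2(H)=1$, we have $B_p=1$ unless $p$ lies in the set $\pi$ of prime divisors of $|F(H)|$. So we may assume $|\pi|\geqs2$. Refine the homogeneous decomposition for $Z(F(H))$ to a decomposition into lines for $\prod_pE_p$.

Let $K$ be one of the lines. Then every $p\in\pi$ divides $|K^*|$, so $|K|>1+\sum_{p\in\pi}|K^*|_p$. Hence $K$ contains two vectors whose translates by the component of $u_p$ lie in distinct regular orbits of the $p$-part of $K^*$, for all $p\in\pi$. Now Lemma \ref{l:col} eliminates every prime.
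\end{proof}

From now on $q$ is odd, and after a translation we have $u_2=0$.

\subsection{Standard decompositions}

Let $V=\bigoplus_{b\in\De}W_b$ be an $H$-invariant decomposition and let $N$ be the kernel of $H$ on $\De$. Call $x\in W_b$ \emph{good} if $x\neq0$ and, for each odd $p\ne q$, the vectors $x+u_{p,b}$ and $-x+u_{p,b}$ lie in distinct regular orbits of $E_p\cap N$ on $W_b$. Here $u_{p,b}$ is the component of $u_p$. By a \emph{pair} we mean a set $\{\pm x\}$ with $x\ne0$.

\begin{lem}\label{l:ass}
If all components of $v$ are good, then some change of their signs eliminates every odd prime. If each $W_b$ contains three good pairs in distinct $(E_2\cap N)$-orbits, then we can take $v_b$ from these pairs so that every odd prime is eliminated and $C_{E_2}(v)\leqs N$.
\end{lem}

\begin{proof}
The first assertion is Lemma \ref{l:col} with $c=2$. For the second, first apply Lemma \ref{l:col} with $c=3$ to the action of $E_2$ on pairs.
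\end{proof}

Call the decomposition \emph{standard} if the following hold, where $\bar N$ is the group induced by $N$ on $W_b$.
\begin{itemize}
\item The stabiliser of $W_b$ induces a group of some type $(K,X)$.
\item $\bar N$ is completely reducible on $X/K^*$.
\item $X$ contains the $K$-linear elements of $O_2(\bar N)$ and, for odd $p$, the image of $O_p(N)$.
\end{itemize}
A decomposition into primitive summands is standard. We use the parameters $e,f,k$ of Section \ref{ss:fix}.

Given a standard decomposition, we choose $E_p$, for odd $p$, so that $E_p\cap N$ is abelian modulo $O_p(N)$, and equal to $O_p(N)$ whenever Lemma \ref{l:small}(i) applies. Let $\gamma$ be the proportion of vectors in $W_b$ that are not good.

\begin{lem}\label{l:gamma}
If $e<27$ and $8\nmid e$, then $E_p\cap N=O_p(N)$ for odd $p$, and
\[
\gamma\leqs 3e_o^2k^{-2e/3}+e^2k^{1-e}.
\]
In general, put $(\nu,c)=(e^2,e/2)$ if $e_o=1$, and $(\nu,c)=(e^2+e^2e_o^{3/2},\,0.28e)$ otherwise. Then for $e\geqs8$ we have
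\[
\gamma\leqs 3\nu k^{-c}+3\nu k^{2-e}+2\nu k^{1-2e/3},
\]
where the last term may be omitted if $k<27$.
\end{lem}

\begin{proof}
For $\sigma$ of odd order, the equation $(x+u)^\sigma=-x+u$ has exactly one solution $x$. So a $p$-group $J$ on $W_b$ excludes at most $|J|$ vectors, together with twice the number of vectors lying in non-regular orbits.

In the first case, each Sylow subgroup of $X/K^*$ has rank at most $2$ or has order $2^4$, $3^4$ or $5^4$. By \eqref{e:gglv}, a soluble completely reducible group on such a space has abelian Sylow subgroups for all odd primes. So Lemma \ref{l:small}(i) applies to $N$. Now $O_p(X)$ has at most $3e_p^2/2$ non-central subgroups of order $p$, and we use Lemma \ref{l:fix}(i).

In general, let $a_p$ be the order, modulo $K^*$, of the $K$-linear part of the group induced by $E_p\cap N$. These groups are abelian modulo $X$ and they commute. By Lemma \ref{l:reg}(i), the product of the $a_p$ with $p\nmid e$ is less than $e^2$. Together with \eqref{e:gglv}, the same lemma gives $a_p\leqs e^2e_p^{3/2}$ if $p\mid e$. Hence the $a_p>1$ have sum at most $\nu$. There are at most $3\nu/2$ non-scalar linear subgroups of prime order. There are at most $k\nu$ non-linear ones, and these occur only if $|K|\geqs q^3$. Now apply Lemma \ref{l:fix}.
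\end{proof}

\begin{lem}\label{l:rich}
Suppose there is a standard decomposition with $e\geqs3$, $k\geqs5$ and $k\ne9$, where $k\geqs17$ if $e=4$. Then all primes can be eliminated.
\end{lem}

\begin{proof}
Let $\sigma$ be the product, over the exact prime power divisors $r^m$ of $e$, of $2^{2m-1}$ for $r=2$ and $|{\rm Sp}_{2m}(r)|_2$ for odd $r$. By \eqref{e:gglv}, the $K$-linear $2$-subgroups of $\bar N$ have order at most $\sigma$ modulo $X$. Let $\lambda$ be the largest power of $2$ with $\lambda^2\leqs\sigma$. Then $\lambda=2,2,2,4,4,4,8$ for $e=3,\dots,9$, and always $\lambda\leqs e^{3/2}$.

Order $\De$, and let $I_b$ be the group induced on $W_b$ by the elements of $E_2\cap N$ that act trivially on all earlier summands. Apply Lemma \ref{l:small}(iii) to the corresponding normal sections of $N$. This allows us to choose $E_2$ so that the $K$-linear part of each $I_b$ has order at most $\lambda$ modulo $X$.

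It now suffices to find three good $I_b$-regular pairs in distinct $(E_2\cap N)$-orbits in each $W_b$. Indeed, Lemma \ref{l:ass} then gives $C_{E_2}(v)\leqs N$, and this group acts trivially on each summand in turn. So we need more than $2|K^*|_2e_2^2\sigma f_2$ good $I_b$-regular vectors.

By Lemma \ref{l:fix}, the proportion $\beta$ of vectors that are not $I_b$-regular satisfies
\[
\beta\leqs(\lambda-1)\theta+\lambda e_2^2(2+\delta)k^{-e/2}.
\]
Here $\theta=4k^{-e/4}$ if $4\mid e$, and $\theta=k^{-e/3}$ otherwise. The term $\delta$ counts semilinear involutions in a coset of the scalars: $\delta=k^{1/2}+1$ if $f$ is even, and $\delta=0$ if $f$ is odd. Recall that the prime divisors of $e$ divide $k-1$. Substituting into this bound and Lemma \ref{l:gamma} gives $\beta+\gamma<2/3$ unless $(e,k)=(3,7)$ or $(8,5)$. The largest values, both below $0.6$, arise for $(e,k)=(4,25)$ and $(8,7)$. The remaining third of $W_b$ is large enough.

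Let $(e,k)=(3,7)$. Then $I_b$ has at most three involutions, which together fix at most $1+7+49$ vectors. At most $2\cdot12\cdot7+27$ vectors are not good. This leaves at least $91>32$ vectors.

Let $(e,k)=(8,5)$. The $126$ non-central involutions of $X$ contribute $126/625$ to $\beta$. By Lemma \ref{l:fix}(iii), each of the three other cosets contributes at most $4/25+28/625$. So $\beta\leqs510/625$. Among odd primes only $3$ can act, with at most $13$ subgroups of order $3$, so $\gamma<0.06$. This leaves more than $0.12\cdot5^8>2^{14}$ vectors.
\end{proof}

\begin{lem}\label{l:45}
Suppose $F(H)$ is a $2$-group and there is a standard decomposition with $(e,k)=(4,5)$. Then all primes can be eliminated.
\end{lem}

\begin{proof}
Every non-zero vector is good, by Lemma \ref{l:gamma}. Here $X=C_4\circ2^{1+4}$. Its $30$ non-central involutions each fix $6$ lines, and each of these lines is fixed by exactly three of them. So $96$ of the $156$ lines remain, and $X$ has six regular orbits, which we call colours. By Lemma \ref{l:ass}, it suffices to select a colour at each $b$ so that the stabiliser in $E_2$ fixes every summand and acts on it through $X$.

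If $\bar NX/X$ has abelian Sylow $2$-subgroups, we take $E_2\cap N=O_2(N)$ and apply Lemma \ref{l:col} with any three colours. Otherwise $\bar NX/X$ is a soluble subgroup of ${\rm Sp}_4(2)\cong S_6$ with trivial $2$-core, so it is $S_3\wr C_2$. The stabiliser of $W_b$ induces the same group modulo $X$.

Write $X=C_4\circ Q_8\circ Q_8$. An element of order $3$ that acts on just one factor $Q_8$ fixes no non-zero vector, and so it fixes no colour. It follows that the colours form two triples, and that $O_3(S_3\wr C_2)$ acts as the product of their two alternating groups. Put $A=O_3(N/O_2(N))$. Each triple $\tau$, for each $b$, gives a surjection $\psi_\tau\colon A\to{\rm Alt}(\tau)$. Choose $a\in A$ so that the maps with $\psi_\tau(a)\ne1$ have trivial common kernel, and choose $E_2$ to fix $a$.

Let $J$ be the set of $b$ having a triple with $\psi_\tau(a)\ne1$. An element of $E_2$ that stabilises such a triple fixes it pointwise. So Lemma \ref{l:col}, applied to $J$, selects colours from these triples so that their stabiliser $\Gamma$ fixes $J$ pointwise. Then $\Gamma$ stabilises every triple over $J$, and hence it centralises $A$. Therefore the stabiliser in $\Gamma$ of any summand acts on it through $X$. Finally, apply Lemma \ref{l:col} to $\Gamma$ on $\De\setminus J$.
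\end{proof}

\subsection{Scalars of odd order}

\begin{lem}\label{l:711}
Suppose $q\in\{7,11\}$ and $V$ has an $H$-invariant decomposition into summands of order $q$. Then all primes can be eliminated.
\end{lem}

\begin{proof}
Put $r=(q-1)/2$. Call a non-zero $x\in W_b$ \emph{admissible} if $x+u_{r,b}\ne0$. Every pair contains an admissible vector. Call a pair \emph{flexible} if its two translates by $u_{r,b}$ lie in different cosets of the subgroup $C_r$ of $\F_q^*$. At least $(r-1)/2$ pairs are flexible. If $q=7$ and some pair is not flexible, we may scale so that $u_{r,b}=-1$. Then $\{3,4\}$ is flexible, while the admissible vectors of $\{1,6\}$ and of $\{2,5\}$ have translates in different cosets.

The case $|\De|=1$ is clear. Otherwise let $\De'$ be a system of minimal non-trivial blocks in $\De$, with kernel $N'$. The stabiliser of a block $O$ induces a soluble primitive group $S$ of degree $n=\ell^d$. Write $W_O=\bigoplus_{b\in O}W_b$.

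Suppose $n<64$. Then the point stabilisers of $S$ have abelian Sylow subgroups for odd primes, by \eqref{e:gglv}. So for odd $p$ we can choose $E_p$ so that $E_p\cap N'$ acts on each block by translations. If $n=3$, we similarly arrange that $E_2\cap N'$ acts trivially on $\De$.

A \emph{class} in $W_O$ is a choice of a pair at each $b\in O$. By applying Lemma \ref{l:col} twice to $\De'$, it suffices to find three classes with the following properties. They lie in distinct orbits of $E_2\cap N'$, and their stabilisers fix $O$ pointwise. Each contains two vectors whose translates lie in distinct regular orbits of $E_p\cap N'$, for all odd $p$.

For odd $p$, the \emph{$p$-colour} of $x\in W_b$ is the $(E_p\cap N')$-orbit of $x+u_{p,b}$. The two vectors of a flexible pair have different $p$-colours. Vectors with different multisets of $p$-colours lie in different orbits.

\case{Case 1. $n\geqs64$.} Fix a flexible pair at one point. At the other points choose admissible vectors independently and uniformly. Any given pair has probability at most $2/5$, and any given $p$-colour has probability at most $3/5$. An element of prime order in $S$ imposes at least $n/4$ conditions if it is an involution, and at least $4n/9$ conditions otherwise. Since $|S|\leqs n^{13/4}$ by \cite[\S3]{MW}, the probability of failure is at most $2n^{13/4}(3/5)^{4n/9}<3/4$. Each orbit of classes has probability at most $n^{13/4}(2/5)^{n-1}$, so three orbits succeed.

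\case{Case 2. $n<64$ is odd.} Fix flexible pairs at two points, one of which is fixed by $E_2\cap N'$. At each other point choose one of three pairs at random. If $n=3$, this gives three suitable classes. If $n\geqs5$, each involution imposes at least $n/3$ conditions. There is at most one involution if $d=1$, at most five if $n=9$, and fewer than $32$ otherwise. So at least $22/27$ of the $3^{n-2}$ classes are regular, and they meet at least three orbits.

In any of these classes, fix admissible vectors at the other points and vary the signs at the two flexible points. This gives at least three multisets of $\ell$-colours. At most one of them has all multiplicities divisible by $\ell$, and the others give regular vectors.

\case{Case 3. $n<64$ is even.} Here the odd groups $E_p\cap N'$ are diagonal, and we vary the argument. After rescaling, $E_2\leqs T=\{\pm1\}\wr T_0$, where $T_0$ is a Sylow $2$-subgroup of the stabiliser of $\De'$ in ${\rm Sym}(\De)$. The transpositions in $T_0$ partition each block into sets $\{b,b'\}$.

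By the first paragraph, $\{\pm1\}\wr C_2$ has three regular orbits on $W_b\oplus W_{b'}$ with the following property. Each contains two vectors with admissible components, whose translated $b$-components lie in different cosets of $C_r$. By Lemma \ref{l:col}, we can select such orbits so that their product consists of $T$-regular vectors. This product offers two options on each block, and Lemma \ref{l:col} on $\De'$ eliminates the odd primes.
\end{proof}

\begin{lem}\label{l:scal}
Proposition \ref{p:lin} holds if $q$ is not a Fermat prime, or if $F(H)$ is not a $2$-group.
\end{lem}

\begin{proof}
Refine the homogeneous decomposition for $Z(F(H))$ to a decomposition into primitive summands. Then $|K^*|$ is not a power of $2$. By Lemma \ref{l:rich}, we may assume $e\in\{1,2,4\}$.

Now $Z=O_{2'}(F(N))$ acts by scalars on each $W_b$, and it contains $E_p\cap N$ for odd $p$. Let $K_0\subseteq K$ be the field generated by the image of $Z$, and write $|K_0^*|=2^am$ with $m\geqs3$ odd. By Lemma \ref{l:711}, we may assume $\dim_{K_0}W_b\geqs2$ if $|K_0|\in\{7,11\}$.

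The group $F_2\cap N$ induces an abelian group on $Z$. We obtain $\omega_2'$ from $\omega_2$ by replacing the coordinate in $Z$ by a regular one. Then $E=E_2\cap N$ centralises $Z$ and fixes $\omega_2$. In particular it is $K_0$-linear, and $C_E(w_2)\leqs D_2$.

We construct a vector $w'$, with all components non-zero, such that $C_E(w')$ is $E$-conjugate to a subgroup of $C_E(w_2)$. If $|K_0|\in\{7,11\}$, we also require $w'_b\notin K_0u_{m,b}$. Treat the summands in turn, and let $C$ be the stabiliser in $E$ of the components already chosen.
\begin{itemize}
\item If $w_{2,b}=0$, take any permitted vector.
\item If $w_{2,b}$ is permitted, keep it.
\item If $w_{2,b}$ spans the forbidden line and $C$ moves this line, first replace $w_2$ by a suitable $C$-conjugate.
\item If $C$ stabilises the line, add to $w_{2,b}$ a non-zero vector from a $C$-invariant complement.
\end{itemize}

Non-zero multiples of $w_b'$ have the same stabiliser in $E$. If they lie in different cosets of $O_2(K_0^*)$, then their pairs lie in different $E$-orbits. So by Lemma \ref{l:ass} it suffices to show that three of these $m$ cosets contain a good pair.

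A prime $p\mid m$ excludes no pair on the line unless $u=u_{p,b}$ lies on it. In that case it excludes at most $(m_p+1)/2$ pairs, namely $\pm u$ and $\pm u(1-\zeta)/(1+\zeta)$ with $\zeta^{m_p}=1\ne\zeta$. So nothing is excluded if $|K_0|\in\{7,11\}$. Otherwise at most $(m+1)/2^a$ cosets are lost, which suffices unless $|K_0|=13$. In that case the excluded pairs $\pm u$ and $\pm6u$ lie in different cosets, and no coset is lost.
\end{proof}

\subsection{Fermat characteristic}\label{ss:fermat}

We may now assume that $q$ is a Fermat prime, that $R=F(H)$ is a $2$-group, and that some odd prime $p\ne q$ has no trivial Sylow intersection. By Lemma \ref{l:reg}(iii), $p$ is a Mersenne prime. We will show that all primes can be eliminated.

Let $\Phi$ be the intersection of the maximal $H$-invariant subgroups of $R$, so that $M=R/\Phi$ is a semisimple module. Then $C_H(M)=R$. Indeed, if $A/R$ is a normal subgroup of odd order centralising $M$, then $[R/\Phi(R),A]$ is a direct summand of $R/\Phi(R)$ with no irreducible quotient, and so $A=R$.

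Let $B\trianglelefteq H$ be minimal among the normal subgroups with no trivial Sylow $p$-intersection, and let $S$ be a Sylow $p$-subgroup of $B$. By Lemma \ref{l:Bp}, $B\leqs B_p$ is a $\{2,p\}$-group. By combining coordinates and using the minimality of $B$, we obtain the following.
\begin{itemize}
\item[$(*)$] Let $Y$ be a normal $2$-section of $H$. If coordinates can be chosen in chief factors centralised by $C_B(Y)$ so that their stabiliser in $S$ centralises $Y$, then $B$ centralises $Y$.
\end{itemize}

\begin{lem}\label{l:thin}
There is a normal subgroup $A=R_A\rtimes A_0$ of $H$ that centralises $\Phi$, where $R_A=[R,A]$ and $A_0\ne1$ is an elementary abelian $p$-group. If $q=3$, we may assume that $A$ contains a normal subgroup $A_1$ of $H$, of order divisible by $p$, with the following property. If a character $\chi$ of $A_0$ is non-trivial on $A_0\cap A_1$, then $\chi$ and $\chi^{-1}$ do not both occur in $M\otimes\bar\F_2$.
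\end{lem}

\begin{proof}
Suppose $C_B(\Phi)$ is a $2$-group. Choose a coordinate in $M$ with abelian stabiliser in $S$, and then a regular coordinate in $\Phi$. This gives a trivial intersection in $B$, a contradiction. So for $q\geqs5$ we can take $A\leqs C_B(\Phi)$ to be minimal among the normal subgroups of $H$ that are not $2$-groups.

Let $q=3$, so $p\geqs7$. Write $[M,B]$ as a sum of irreducible modules $Y$, and decompose each $Y$ into primitive summands $U$, with parameters $e,k$. Note that $e$ is odd. We claim that $|U|=p+1$.

Let $N_Y$ be the kernel of $H/C_H(Y)$ on the summands. Choose a Sylow $p$-intersection of $N_Y$ as in Lemma \ref{l:small}. If $e<81$, then Lemma \ref{l:small}(i) applies, by \eqref{e:gglv} and since $p\geqs7$. If also $p\nmid e$, then this intersection acts by scalars, and it has two regular orbits on $U$ unless $|U|=p+1$. If $p\mid e$ (so $k\geqs8$) or $e\geqs81$ (with $k\geqs4$), then the counts in the proof of Lemma \ref{l:gamma} show that it has two regular orbits. Two regular orbits would contradict $(*)$, by Lemma \ref{l:col}. This proves the claim.

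So $|U|=2^d$ with $d$ an odd prime, and the $p$-elements stabilising $U$ act on it as scalars of $\F_{2^d}$. Let $A$ be generated by the $p$-elements of $B$ that stabilise every $U$ and centralise $\Phi$. Then $A/O_2(A)$ is elementary abelian. Partition the summands on which $A$ acts non-trivially according to their kernels in $A$, and put the others in singleton parts. Let $A_1$ be the intersection of $A$ with the kernels belonging to parts of size at least $2$.

Choose $y\in M$ with support as in Lemma \ref{l:sub}. Its stabiliser in $S$ is abelian, so we can choose a regular coordinate in $\Phi$. The resulting stabiliser lies in $A_1$, so $p$ divides $|A_1|$. Finally, $\chi$ and $\chi^{-1}$ have the same kernel, and they are not Galois conjugate since $d$ is odd. If both occurred, their kernel would contain $A_1$.
\end{proof}

By coprime action, $R_A'=R_A\cap\Phi$ is central in $A$. The module $R_A/R_A'$ is semisimple, and $A_0$ has no non-zero fixed point on it. Let $V_\mu$ be a homogeneous component of $R_A$ on $V$. The commutator form on $R_A/R_A'$ given by $V_\mu$ is $A$-invariant, and squaring is an $A$-invariant linear function on its radical, so it vanishes there. Thus $R_A$ acts on $V_\mu$ as $\{\pm1\}$ or as an extraspecial group.

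\begin{lem}\label{l:Q8}
It is impossible that $A$ stabilises every $V_\mu$ and $R_A$ acts on $V_\mu$ as $Q_8$.
\end{lem}

\begin{proof}
Suppose otherwise, so $p=3$. Choose an irreducible summand of $R_A/R_A'$, and let $R_0$ be the commutator of its preimage with $A$. Put $Z=R_0'$ and $Y=R_0/Z$. Then $R_0$ still acts as $Q_8$ on each $V_\mu$. This gives a quotient $Y_\mu$ of $Y$ of order $4$, and $y\in Y$ has non-zero image in $Y_\mu$ if and only if $y^2$ acts as $-1$ on $V_\mu$.

Let $B_0\geqs A$ be generated by the $3$-elements of $C_B(Z)$. It acts on each $Y_\mu$ as $C_3$. So it acts as the scalars of $\F_4$ on each of its homogeneous components $Y_j$ in $Y$.

If $|Y_j|=4$, then each $Y_\mu$ is the image of exactly one $Y_j$. So the squares of the $Y_j$ give independent elements of $Z$, which $S$ permutes as it permutes the $Y_j$. By Lemma \ref{l:sub}, the stabiliser of some $z\in Z$ stabilises every $Y_j$. Now take $y\in Y$ with all components non-zero.

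If $|Y_j|>4$, refine the $Y_j$ to an $S$-invariant decomposition into primitive lines. These have order $4$. By Lemma \ref{l:sub}, some $y\in Y$ has all its components in the $Y_j$ non-zero, and its stabiliser is abelian on $R_0$. Now choose a regular $z\in Z$ for this stabiliser. The stabiliser of $(y,z)$ then lies in $B_0$.

In both cases the stabiliser of $(y,z)$ centralises $R_0$, contradicting $(*)$.
\end{proof}

Write $V_\mu=V_0\otimes U$, where $V_0$ is an absolutely irreducible $R_A$-module. The stabiliser of $V_\mu$ acts by tensor products, and the second factors, with the scalars, form a soluble irreducible group on $U$. Decompose $U$ into primitive summands $U_i$ for this group. The $H$-images of $V_0\otimes U_i$ form a decomposition $V=\bigoplus_{b\in\De}W_b$. It is standard: we take $X$ to be the central product of the image of $R_A$ with the group attached to $U_i$. Complete reducibility holds by Clifford's theorem, because $R_A/R_A'$ is semisimple.

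Let $\De'$ be the set of $A$-orbits on $\De$, with kernel $N'$. Each orbit $O$ has size $n=p^s$, and $A$ acts on it as a regular elementary abelian group. So its stabiliser induces a subgroup of ${\rm AGL}_s(p)$. Let $\Sigma$ be the group of sign changes on $W_O=\bigoplus_{b\in O}W_b$.

If $q\geqs5$ and $e\geqs3$, then Lemmas \ref{l:rich} and \ref{l:45} apply. If $q\geqs5$ and $e\leqs2$, then $n>1$ by Lemma \ref{l:Q8}. Suppose $q=3$. The commutator map on $R_A/R_A'$ can only pair a character of $A_0$ with its inverse, so $[R,A_1]$ is central in $R_A$ and acts by signs. Since $A_1$ does not centralise it, $A_1$ acts non-trivially on every $O$, and $n\geqs7$. The next lemma controls the remaining cases.

\begin{lem}\label{l:signs}
Let $g\in N'$ be a $2$-element that fixes $O$ pointwise and acts as $\pm1$ on some $W_b$ with $b\in O$. Then $g$ acts on $W_O$ as an element of $\Sigma$.
\end{lem}

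\begin{proof}
Use bars for images on $W_O$. We have $\bar R_A'\leqs\{\pm1\}$. So $Z=Z(\bar R_A)$ lies in $\Sigma$, and $\bar R_A/Z$ is represented faithfully on each summand. The kernel of $N'$ on $O$ centralises $Z$ and is completely reducible on $\bar R_A/\bar R_A'$. Its elements that centralise $\bar R_A/Z$ induce a normal $2$-subgroup on this module, so they act trivially on it. This applies to $g$. Hence $[\bar R_A,\bar g]\leqs\{\pm1\}$, and by looking at $W_b$ we see that $\bar g$ centralises $\bar R_A$.

Let $\bar A_O$ be the kernel of $\bar A$ on $O$. Then $[\bar A,\bar g]\leqs\bar A_O$, and $[\bar A_O,\bar g]$ acts trivially on $W_b$. Since $\bar A/\bar R_A$ is abelian and $A$ is transitive on $O$, any element of $\bar A_O$ that is trivial on $W_b$ lies in $\bar R_A$. By coprime action, $\bar g$ centralises $\bar A/\bar R_A$. So $[\bar A,\bar g]\leqs\bar R_A\cap C(\bar R_A)=Z\leqs\Sigma$, and the result follows by transitivity.
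\end{proof}

Let $j$ be the number of involutions in the group induced by $E_2\cap N'$ on $O$. Then $j\leqs1$ if $s=1$, $j\leqs5$ if $n=9$, $j<32$ if $n\in\{27,49\}$, and $j\leqs n^2$ in general. Each of these involutions fixes at most $n/p$ points. If $n=3$, then Lemma \ref{l:small}(i) allows us to choose $E_2$ with $j=0$.

\begin{lem}\label{l:up}
In the remaining cases, all primes can be eliminated if $|W_b|>3$.
\end{lem}

\begin{proof}
Let $\Gamma$ be generated by $\Sigma$ and the group induced on $W_O$ by $E_2\cap N'$. Let $\Gamma_0$ be its kernel on $O$, and put $a=|\Gamma_0/\Sigma|$. By Lemma \ref{l:signs}, $\Gamma_0/\Sigma$ acts faithfully on the pairs in each $W_b$. Suppose that each $W_b$ has at least $m$ good pairs, and that an involution of $\Gamma_0/\Sigma$ fixes at most a proportion $\rho$ of them.

Choose a good pair at each $b\in O$ at random. The probability that this choice has a non-trivial stabiliser in $\Gamma/\Sigma$ is at most
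\begin{equation}\label{e:up}
a\rho^n+ja\,m^{-n(1-1/p)/2}.
\end{equation}
If $e\leqs2$, then every non-zero vector is good, by Lemma \ref{l:gamma}. If $q=3$, the same is true for all $e<27$, since the relevant Sylow subgroups of $\GL_8(2)$ are abelian; for larger $e$, the lemma gives $\gamma<1/8$. Put $z=|W_b|$. We obtain the following values from Lemma \ref{l:fix} and the order of a $2$-group of type $(K,X)$.
\begin{itemize}
\item $z=q\geqs5$. Here $\rho=0$ and $a\leqs m=(q-1)/2$. The factor $a$ may be dropped from the second term of \eqref{e:up}, because an involution fixes a point of $O$ and must act there as $\pm1$. The bound is at most $5/8$, and it is $0$ if $n=3$.
\item $z>q\geqs5$ and $e\leqs2$. Here $z\geqs25$, $a\leqs4(z^{1/2}-1)$, $\rho\leqs2/(z^{1/2}+1)$ and $m=(z-1)/2$.
\item $q=3$, so $n\geqs7$. We may take $(a,\rho,m)=(8,\frac12,4)$ if $z=9$ and $(1,0,13)$ if $z=27$. For $z\geqs81$ we have $a\leqs z^{4/3}$, $\rho\leqs\frac87(z^{3/4}+z^{1/4}-2)/z$ and $m\geqs7z/16$.
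\end{itemize}
In every case the bound is less than $2/3$, and more than $2|\Gamma/\Sigma|$ choices remain. So they meet three regular orbits. By Lemma \ref{l:col}, applied to $\De'$, we can select good pairs at all $b\in\De$ whose stabiliser in $E_2$ acts by sign changes. Any choice of signs then eliminates $2$, and Lemma \ref{l:ass} provides one that eliminates the odd primes.
\end{proof}

\begin{lem}\label{l:F3}
All primes can be eliminated if $|W_b|=3$.
\end{lem}

\begin{proof}
We verify the hypothesis of Lemma \ref{l:ass} for the decomposition into the $W_O$, using regular vectors from $\{\pm1\}^O$. Put $\Sigma_0=\langle\bar R_A,-1\rangle$. If $g\in\Sigma$ normalises $\bar A$, then $[g,\bar A]\leqs\bar R_A$, and so $g\in\Sigma_0$ by coprime action. Hence the kernel on $O$ of the group induced by $E_2\cap N'$ lies in $\Sigma_0$, which acts freely on $\{\pm1\}^O$.

Now $\Sigma\otimes\bar\F_2$ is the regular module for the group induced by $A$ on $O$. At least $n-n/p$ of its characters are non-trivial on $A_1$, and by Lemma \ref{l:thin} at least half of these occur in $\Sigma/\Sigma_0$. An involution $t$ on $O$ fixes at most $n/p$ characters. So $\dim[\Sigma/\Sigma_0,t]\geqs(n-3n/p)/4\geqs n/7$, and $t$ fixes at most a proportion $2^{-n/7}$ of the $\Sigma_0$-orbits. If $s=1$ there is no such $t$, since it would invert the characters occurring in $\bar R_A\neq1$. Therefore at most a quarter of the vectors are not regular.

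An element of prime order at least $5$ has a fixed space of codimension more than $2n/3$ in $W_O$. So the proportion of $\{\pm1\}^O$ that is not good is at most $3n^{s+1}2^{-2n/3}$, which is less than $1/100$ for $n\geqs31$. For $n=7$, at most $2\cdot2+7$ of the $128$ vectors are not good. Finally $|\Sigma_0|\leqs2^{4n/7}$, so the good regular vectors meet at least three orbits.
\end{proof}

This completes the proof of Proposition \ref{p:lin}.

\section{Proof of Theorem \ref{t:A}}

\subsection{Soluble groups}

\begin{thm}\label{t:sol}
Let $G$ be soluble, and let $M\trianglelefteq G$ with $G/M$ a $2$-group. Then the conclusion of Theorem \ref{t:A} holds for $G$ with $x\in M$.
\end{thm}

\begin{proof}
We use induction on $|M|$, the case $M=1$ being trivial. Let $V\leqs M$ be a minimal normal subgroup of $G$, of characteristic $q$, and put $H=G/C_G(V)$. We may assume $D_p\leqs P_p$. For $p\ne q$ we have
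\[
\Om_p(G)=\Om_p(H)\times\Om'_p\times V,
\]
where $\Om'_p$ comes from $C_G(V)/V$. Let $D_p$ be the stabiliser of $(\omega_p,y_p,w_p)$, and let $F_p$ be the image in $H$ of the stabiliser of $y_p$ in $P_p$. Take $\omega_p'$ from Proposition \ref{p:lin}, and let $\hat E_p$ be the stabiliser of $(\omega'_p,y_p)$ in $P_p$. Then $\hat E_pV/V$ is a Sylow intersection of $G/V$.

Apply the inductive hypothesis to $G/V$, prescribing these intersections together with $D_q/V$, to obtain $x\in M$. The condition at $q$ holds throughout the coset $xV$. For $p\neq q$, the group $J_p=P_p\cap Q_p^xV$ is a complement to $V$ in $P_pV\cap Q_p^xV$, so $J_p\leqs\hat E_p^{g_p}$ for some $g_p\in G$. The complement lying in $Q_p^x$ is $J_p^{u_p}$ for some $u_p\in V$. Hence
\[
P_p\cap Q_p^{xv}=C_{J_p}(v+u_p)\qquad\text{for all } v\in V.
\]
Proposition \ref{p:lin}, with $h_p$ the image of $g_p^{-1}$, now provides a suitable $v$.
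\end{proof}

\subsection{Simple groups}\label{ss:simple}

Let $T$ be a non-abelian simple group. A \emph{configuration} is a choice, for every prime $p$, of Sylow $p$-subgroups $A_p,B_p$ of $\Aut(T)$ with $A_pT=B_pT$. We say that $t\in T$ is \emph{$p$-regular} if $A_p\cap B_p^t=1$. The \emph{$p$-colours} are the sets $T\cap B_ptA_p$. A non-empty subset $Y\subseteq T$ is \emph{$p$-spread} if its elements are $p$-regular and no $p$-colour contains more than $|Y|/32$ of them.

Call $T$ \emph{flexible} if every configuration has a subset that is $p$-spread for all $p$. Call $T$ \emph{rigid} if every configuration has a subset of $A_2\cap T$ that is $p$-spread for all odd $p$. We define $\mathcal{E}$ to be the set of simple groups that are neither flexible nor rigid.

\begin{prop}\label{p:simple}
The set $\mathcal{E}$ is finite.
\end{prop}

\begin{proof}
Let $\beta_p$ be the proportion of elements of $T$ that are not $p$-regular. For $g\in A_p$ of order $p$, the elements $t$ with $g\in B_p^t$ form $|g^T\cap B_p|$ cosets of $C_T(g)$. So, as in \cite{LSh},
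\begin{equation}\label{e:beta}
\beta_p\leqs\sum_{g\in A_p,\ |g|=p}\frac{|g^T\cap B_p|}{|g^T|}.
\end{equation}
If $U$ is an $r$-subgroup of $T$, the same bound holds for the proportion within any coset $yU$, with $|g^T|$ replaced by its $r$-part. Note that a $p$-colour has at most $|A_p|^2$ elements. For the centralisers and automorphisms used below, see \cite[Chapter 4]{GLS} and \cite[Chapter 3]{BG}.

\case{Case 1. Alternating groups.} Here $B_p^t$ is a uniformly random Sylow $p$-subgroup of $S_n$. By \cite[Section 3.1]{HLRS}, the probabilities that two such subgroups meet non-trivially have sum, over all $p$, less than $4/5$ when $n>40$ (see \cite{DG,Eb} for the asymptotics). Since $|A_p|\leqs2^n$, the group $T$ is flexible for large $n$.

\medskip
Now let $T$ be of Lie type over $\F_q$, in characteristic $r$, and put $U=A_r\cap T$. Then $A_r=U\Gamma$, where $\Gamma$ is a group of field and graph automorphisms that normalises a Cartan subgroup $C$ and fixes a representative $n_0$ of the longest element of the Weyl group. After translating $t$, we may assume $B_r=A_r$. For $h\in C$ we have $A_r\cap A_r^{n_0h}=C_\Gamma(h)$. So the regular $r$-colours in the big cell correspond to the regular $\Gamma$-orbits on $C$.

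\case{Case 2. Classical groups of large dimension $n$.} Let $\F$ be the field of the natural module, so $|\F|\leqs q^2$, and let $p\ne r$. Suppose $g\in A_p$ has order $p$ and is induced by a matrix with an eigenspace of codimension $s<n/2$. Scale this matrix so that the eigenvalue is $1$. Then $p\leqs|\F|^s$.

A Sylow $p$-subgroup of $\GL_n(\F)$ is a wreath product acting on blocks of some dimension $d$, with local groups of order at most $|\F|^{2d}$. Our matrix involves at most $2s/d$ of the blocks. So $A_p$ and $B_p$ each contain at most $(n|\F|)^{4s}$ such elements.

The orders of centralisers give $|g^T|_r\geqs q^{cns}$ for an absolute constant $c>0$, and $|g^T|_r\geqs q^{cn^2}$ for all other automorphisms of order $p$. Also $\sum_{p\ne r}|A_p|^2\leqs q^{O(n)}$. So in any coset $yU$, the proportion of elements that fail to be $p$-regular for some $p\ne r$ is at most
\[
\sum_{s\geqs1}|\F|^s(n|\F|)^{8s}q^{-cns}+q^{O(n)-cn^2}.
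\]
This tends to $0$ with $1/n$, uniformly in $q$, and so does $\max_{p\ne r}|A_p|^2/|U|$.

If $r=2$, it follows that $T$ is rigid. If $r$ is odd, then $\Gamma$ is cyclic and there are at least $|C|/2|\Gamma|$ regular $r$-colours. This number tends to infinity with $n$. These colours have equal size and are unions of cosets $yU$, so $T$ is flexible.

\case{Case 3. Bounded rank $l$, with $q\to\infty$.} We show that $\sum_p\beta_p\to0$, apart from the term $\beta_2$ when $T={\rm L}_2(q)$ with $q$ odd. All colours have size $o(|T|)$, so this makes $T$ flexible. The big cell has density $1-o(1)$, and so do the regular $\Gamma$-orbits on $C$. Hence $\beta_r\to0$.

Let $p\ne r$, and let $\bar T$ be the ambient adjoint algebraic group. The elements of $A_p$ that are induced by automorphisms of $\bar T$ normalise a Frobenius-stable maximal torus $\bar S$, by \cite[II.5.16]{SS}. The same holds for $B_p$. There are three contributions to \eqref{e:beta}.

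(a) Suppose $p>3$ does not divide the order of the Weyl group. Then these elements lie in $\bar S$, and $|g^T\cap B_p|=O(1)$. In a given finite torus, $O(q^d)$ elements centralise a root system of rank $l-d$, and their classes have dimension at least $\max(2d,2)$. There are boundedly many classes of tori, so all such primes together contribute $O(1/q)$.

(b) For the boundedly many other primes, these elements lie in boundedly many classes. Put $d=\dim[\bar S,g]$. The coset $\bar Sg$ contains $O(q^d)$ rational elements of order $p$. If $d\geqs1$ and $l\geqs2$, then $g$ moves at least $2d+2$ roots, since the Dynkin diagram is connected. So its class has dimension at least $2d+1$. The contribution is again $O(1/q)$, unless $l=1$ and $p=2$.

(c) Field and graph-field automorphisms of order $p$ occur for $O(\log q)$ primes. When they occur, $|A_p|^2\leqs q^{l+o(1)}$, since the $p$-part of a torus is then governed by a proper subfield (and $|A_2|$ is bounded for $G_2(3^f)$ with $f$ odd). Their classes have size at least a constant multiple of $q^{\dim\bar T/2}\geqs q^{3l/2}$. So they contribute $o(1)$.

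\case{Case 4. $T={\rm L}_2(q)$, with $q$ odd and large.} Let $q\equiv\epsilon\pmod4$ with $\epsilon=\pm1$, and let $m$ be the odd part of $q-\epsilon$. The dihedral group $A_2\cap{\rm PGL}_2(q)$ has two classes of $(q-\epsilon)/2m$ non-central involutions, and their $T$-classes have size $q(q\pm1)/2$. So $\beta_2\leqs m^{-2}+o(1)$, and $T$ is flexible if $m\geqs3$.

Suppose $m=1$, so that $q$ is prime and $L=A_2\cap T$ is dihedral of order $q-\epsilon$. The elements that are not $q$-regular form a coset of a Borel subgroup, which covers at most half of $L$. For each odd $p$ dividing $q+\epsilon$, the elements that are not $p$-regular form a coset of a dihedral group of order $q+\epsilon$, which meets $L$ in at most two elements.

Lift $t$ to ${\rm SL}_2(q)$. Each $q$-colour lies in a fibre of $t\mapsto\langle vt,w\rangle^2$, where $v,w$ are fixed by $B_q,A_q$. Each $p$-colour, for $p$ dividing $q+\epsilon$, lies in a fibre of $t\mapsto{\rm tr}(J\,t^{-1}J't)$, where $J,J'$ are non-zero traceless matrices centralising $A_p,B_p$. On each coset of the cyclic subgroup of index $2$ in $L$, these functions have the form $a\lambda^2+b+c\lambda^{-2}$ in the eigenvalue $\lambda$. The first is non-constant unless it vanishes, and it vanishes only at non-regular elements. The second is non-constant, because $J$ and $J'$ lie in tori of the other type. So each regular colour meets $L$ in at most $8$ elements, and $T$ is rigid.
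\end{proof}

\subsection{The general case}

\begin{prop}\label{p:soc}
Suppose $R(G)=1$ and no simple factor of the socle $X$ lies in $\mathcal{E}$. Then, in the notation of Theorem \ref{t:A}, some $x\in G$ is such that $P_2\cap Q_2^x$ is conjugate to a subgroup of $D_2$, and $P_p\cap Q_p^x=1$ for all odd $p$.
\end{prop}

\begin{proof}
Conjugating all the $Q_p$ by one element, and replacing $D_2$ by a conjugate, we may assume $D_2=P_2\cap Q_2$. We will find $x=(t_b)$ in $X=\prod_{b\in\De}T_b$.

Put $E_p=P_p\cap Q_pX$ and $E'_p=Q_p\cap P_pX$. Then $P_p\cap Q_p^x$ is the stabiliser in $E_p$ of the coset $E'_px$ in $E_pX=E'_pX$. The set of cosets of $E'_p$ is the product of the coset spaces of $E_p'\cap T_b$ in $T_b$, and $E_p$ permutes these factors. Colour $t_b$ by the $E_p$-orbit of its coset.

Enlarge the images in $\Aut(T_b)$ of $N_{E_p}(T_b)$ and $N_{E'_p}(T_b)$ to a configuration. Then each of our colour classes in $T_b$ lies in a $p$-colour. Moreover, an element of $E_p$ that normalises $T_b$ and fixes the coset of a $p$-regular element $t_b$ must centralise $T_b$.

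Apply Lemma \ref{l:lll} to the factors of each minimal normal subgroup, choosing $t_b$ from a spread subset. Use all primes if these factors are flexible. Otherwise use only the odd primes, and take $t_b\in P_2\cap T_b$. For odd $p$, the group $P_p\cap Q_p^x$ now centralises $X$, so it is trivial.

Write $x=x_1x_2$, where $x_1$ lies in the product $X_1$ of the flexible factors and $x_2\in P_2$ lies in the product of the others. Then $P_2\cap Q_2^{x_1}$ centralises $X_1$, so it is contained in $P_2\cap Q_2=D_2$. Finally, $P_2\cap Q_2^x=(P_2\cap Q_2^{x_1})^{x_2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
Put $R=R(G)$. Write $D_2=P\cap P^y$ and $G_2=PR\cap P^yR$, so that $G_2/R$ is a Sylow $2$-intersection of $G/R$. By Proposition \ref{p:soc}, there is $x_0\in G$ such that $P_pR\cap Q_p^{x_0}R=R$ for all odd $p$, and
\[
G_1=P_2R\cap Q_2^{x_0}R\leqs G_2^g
\]
for some $g\in G$. The group $G_1$ is soluble and $G_1/R$ is a $2$-group.

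The subgroups $P_p\cap G_1$ and $Q_p^{x_0}\cap G_1$ are Sylow subgroups of $G_1$, and $P_p\cap Q_p^{x_0x}\leqs G_1$ for all $x\in R$. Also $D_2^g\cap G_1$, and $D_p\cap R$ for odd $p$, are Sylow intersections of $G_1$. Now Theorem \ref{t:sol}, with $M=R$, provides $x\in R$ such that $x_0x$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:C}]
Choose $p_0\geqs10$ exceeding $|\Aut(T)|$ for every $T\in\mathcal{E}$, and ignore the odd primes up to $p_0$. In the proof of Proposition \ref{p:soc}, treat a factor $T_b\in\mathcal{E}$ like a rigid one, choosing $t_b$ from the whole of $P_2\cap T_b$. This set has at least four elements. For $p>p_0$ they are all $p$-regular and have distinct $p$-colours, so the second case of Lemma \ref{l:lll} applies. The rest of the proof of Theorem \ref{t:A} is unchanged.
\end{proof}

\end{document}
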